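# Signal-driven cell polarization: a sharp feedback threshold, uniform loss of memory, and the obstacle limit for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global dynamics of the bulk–surface polarization model of Niethammer, Röger and Velázquez, in cells of arbitrary shape and for time-dependent signals. Below an explicit feedback strength, all solutions of equal mass approach each other exponentially. The rate is independent of the mass, the cytosolic diffusivity and the singular parameter $\varepsilon$. For $a_3>1$ the feedback threshold is sharp in every domain. Below it, the obstacle problem approximates the model uniformly for all times, with optimal error $\sqrt\varepsilon$ for Lipschitz signals, and an explicit critical mass decides whether the cell polarizes.

## 1. Model and results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with connected $C^3$ boundary $\Gamma$. We study

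$$
\begin{aligned}
\partial_tU-\Delta U&=f&&\text{on }\Gamma,\\
\varepsilon(\partial_tv-\Delta v)&=-f-a_5v+a_6w&&\text{on }\Gamma,\\
\varepsilon\partial_tw&=D\Delta w&&\text{in }\Omega,\\
D\partial_nw&=a_5v-a_6w&&\text{on }\Gamma,
\end{aligned}\tag{1}
$$

where

$$
f=\Big(c(x,t)+\frac{\kappa\sigma}{a_3+\sigma}\Big)v-\frac{a_4\sigma}{1+\sigma},\qquad \sigma=U/\varepsilon .
$$

Here $0<\varepsilon\le1$, $D\ge1$, $a_3,\dots,a_6>0$, and $\kappa\ge0$ is the feedback strength. The signal $c$ is measurable, with $0<c_0\le c$ and $c+\kappa\le c_1$.

For $\varepsilon=1$ and $\kappa=a_2$, with $c$ standing for $a_1+a_7c$, this is the unscaled model of the source paper [1]. The *scaling of [1]* is the case $\kappa=\varepsilon a_2$ with signal $c+\varepsilon a_1$.

Solutions are weak solutions with bounded nonnegative data. For $X=(U,v,w)$ put

$$
m(X)=\int_\Gamma(U+\varepsilon v)+\varepsilon\int_\Omega w,\qquad \|X\|=m(|U|,|v|,|w|).
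$$

The mass $m(X)$ is conserved.

### Previously known results

- Niethammer, Röger and Velázquez [1] proved that steady states exist and converge along subsequences to solutions of an obstacle problem. For that problem they found a critical mass when $D=\infty$ or $\Omega$ is a ball. They left general shapes open.
- Logioti and the same authors [2] proved convergence to a parabolic obstacle problem on finite time intervals. For the limit problem they proved $L^1$-nonexpansiveness and, for static signals, uniqueness and global attractivity of steady states. These results give no rates. The papers [3] study continuity, jumps and oscillations of the limiting free boundary.
- For reaction–diffusion systems of this type, well-posedness [4] and Turing instabilities [5] are known. Entropy methods give exponential convergence for simpler reversible bulk–surface systems [6].

I know of no global stability theorem for (1) itself, no rate for either $t\to\infty$ or $\varepsilon\to0$, and no justification of the limit that is uniform in time. This account is from memory, since I could not search the literature.

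### New results

Put $A=\max(a_3,1/a_3)$ and $\Lambda_0=a_4/(c_0+\kappa)$. Call the feedback *subcritical* if

$$
\kappa(A-1)<c_0. \tag{S}
$$

Equivalently, we can fix $\Lambda>\Lambda_0$ with $\kappa A\Lambda\le a_4$. Let $\mathcal B$ be the set of bounded nonnegative states with $v\le\Lambda$ and $a_6w\le a_5\Lambda$. In the scaling of [1], (S) holds for all small $\varepsilon$.

**Theorem 1 (uniform loss of memory).** Assume (S). There is $\lambda>0$, depending only on $\Omega,a_5,a_6,c_0,c_1$, such that the following holds.

**(a)** $\mathcal B$ is invariant, and every solution enters it by the time $t_0=C\varepsilon\log\big(2+\|(v_0,w_0)\|_\infty/(\Lambda-\Lambda_0)\big)$.

**(b)** Solutions $X,\tilde X$ in $\mathcal B$, with masses $m,\tilde m$ and signals $c,\tilde c$ obeying the above bounds, satisfy

$$
\|X(t)-\tilde X(t)\|\le|m-\tilde m|+2e^{-\lambda t}\|X(0)-\tilde X(0)\|+4\Lambda\int_0^te^{-\lambda(t-\tau)}\|(c-\tilde c)(\tau)\|_1\,d\tau. \tag{2}
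$$

**(c)** If $c$ is defined for all $t\in\mathbb R$, there is exactly one bounded entire solution $X^m$ of each mass $m>0$. It is stationary if $c$ is, and periodic if $c$ is. Every solution of mass $m$ satisfies $\|X(t)-X^m(t)\|\le4me^{-\lambda(t-t_0)}$.

In particular, the cell tracks a moving signal. If $\|\partial_tc\|_1\le L$, then by (2) a solution in $\mathcal B$ lies within $4me^{-\lambda t}+4\Lambda L/\lambda^2$ of the steady state for the frozen signal $c(\cdot,t)$.

**Theorem 2 (the threshold is sharp).** Let $a_3>1$, $c\equiv c_0$ and $\kappa(a_3-1)>c_0$. For every $\Omega,D,a_4,a_5,a_6$ and all small $\varepsilon$, system (1) has a positive constant steady state, of mass $O(\varepsilon)$, whose linearization has a positive eigenvalue.

For the limit $\varepsilon\to0$, take signals $c_\varepsilon$ and feedback strengths $\kappa_\varepsilon$ as in Theorem 1, with $c_0,c_1,\Lambda$ fixed, and assume

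$$
|c_\varepsilon+\kappa_\varepsilon-\hat c|\le C_0\varepsilon .
$$

This covers the scaling of [1]. It also covers any fixed subcritical $\kappa$, with $\hat c=c+\kappa$. The limit problem is

$$
\begin{gathered}
\partial_tu-\Delta u=\hat cv-a_4\xi=a_6w-a_5v,\qquad u\ge0,\quad0\le\xi\le1,\quad\xi u=u,\\
\Delta w=0\ \text{ in }\Omega,\qquad D\partial_nw=a_5v-a_6w\ \text{ on }\Gamma .
\end{gathered}\tag{3}
$$

It is understood weakly, with $u\in C_tL^2$, $v\in L^2_tL^2$ and $w\in L^2_tH^1$ locally in time.

**Theorem 3 (the obstacle limit for all times).**

**(a)** For bounded $u_0\ge0$, problem (3) has a solution, and $u$ is unique. Estimate (2) holds for $u$ in $L^1(\Gamma)$, with $a_4/c_0$ in place of $\Lambda$.

**(b)** Let $\hat c$ be Lipschitz on $\Gamma\times[0,\infty)$, and let $X_\varepsilon(0)\in\mathcal B$ with $U_\varepsilon(0)=u_0$. Then

$$
\sup_{t\ge0}\|U_\varepsilon(t)-u(t)\|_1\le C\sqrt\varepsilon, \tag{4}
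$$

with $C$ independent of the initial data and of $D$. If $\hat c$ is only uniformly continuous, the left side tends to zero uniformly in the initial data.

**(c)** In every smooth $\Omega$ there are a smooth static signal and initial data for which, in the scaling of [1], the left side of (4) is at least $\sqrt\varepsilon/C$.

The critical mass is given by two linear problems. Put $g=\hat c/(\hat c+a_5)$, and at each time solve

$$
\Delta w_*=0\ \text{ in }\Omega,\qquad D\partial_nw_*+a_6gw_*=a_4(1-g)\ \text{ on }\Gamma.
$$

The function $h=-D\partial_nw_*$ is bounded and has mean zero. Let $\partial_tz-\Delta z=h$ with $z(0)=0$, and set

$$
m_*=-|\Gamma|\,\liminf_{t\to\infty}\ \min_\Gamma z(\cdot,t).
$$

For static $\hat c$ this equals $-|\Gamma|\min z_\infty$, where $-\Delta z_\infty=h$ and $\int_\Gamma z_\infty=0$.

**Theorem 4 (critical mass in every geometry).** Let $\hat c$ be uniformly continuous and $m>0$.

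**(a)** If $m>m_*$ and $\varepsilon$ is small, every solution of (1) of mass $m$ satisfies $U\ge(m-m_*)/(2|\Gamma|)$ for all large $t$.

**(b)** If $m<m_*$, there is $K$ such that for small $\varepsilon$ every solution of (1) of mass $m$ satisfies

$$
|\{U(t)\le K\varepsilon\}|\ge1/K,\qquad|\{U(t)\ge1/K\}|\ge1/K
$$

at arbitrarily large times. For static signals this holds at all large times.

**(c)** For static $\hat c$, problem (3) has a unique steady state $u_m$ of mass $m$. It equals $z_\infty+m/|\Gamma|$ if $m\ge m_*$, and it vanishes on a set of positive measure if $m<m_*$. Moreover, $m_*>0$ exactly when $\hat c$ is nonconstant.

Thus, when $m<m_*$, the reaction–diffusion system amplifies a nonconstant static signal, however weak, to a contrast of order at least $1/\varepsilon$, from any initial state. Part (c) answers the question left open in [1], although that part alone is a short step from the uniqueness in [2].

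### Method and credit

The core is Theorem 7, a mixing estimate for a linear system with an *arbitrary* deactivation rate $V(x,t)\ge0$. The $L^1$-nonexpansiveness of cooperative conservative systems is classical (see [2,7]). The difficulty is a uniform rate, because $\partial_Uf$ can be of order $1/\varepsilon$ and there is no detailed balance.

I use Doeblin's minorization idea, Nash's smoothing argument [8], and a negative Sobolev norm of the total density, as is familiar for mass-conserving systems (compare [9]). The new step bounds the growth of the *logarithm* of a quadratic energy by the loss of $L^1$ norm.

## 2. Preliminaries

Throughout, $\ell=a_6/D\le a_6$. In Sections 2–5, the letters $C$ and $\gamma$ denote positive constants depending only on $\Omega,a_5,a_6,c_0,c_1$.

We use the following standard facts.

- The heat kernel of $\Gamma$ is bounded below for $t\ge1$. Hence, for some $\theta\in(0,1)$,
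$$
\|e^{t\Delta}p\|_1\le(1-\theta)\|p\|_1+\theta\Big|\int_\Gamma p\Big|\qquad(t\ge1). \tag{5}
$$
- If $\|U(t)\|_1$ and $\|(\partial_t-\Delta)U\|_\infty$ are bounded, then for $t\ge1$ the function $U$ is bounded in $C^1(\Gamma)$ and uniformly Hölder in time.
- Nash's inequality on $\Gamma$ reads $\|s\|_2^2\le C\|s\|_1(\|\nabla s\|_2+\|s\|_1)$.
- Kato's inequality $(\partial_t-\Delta)|p|\le\operatorname{sgn}(p)(\partial_t-\Delta)p$ holds weakly for $p\in H^1_tL^2\cap L^2_tH^2$. Solutions of the heat equation on $\Gamma$ with $L^2$ source have this regularity for $t>0$.

Well-posedness of (1) is also standard (compare [4]). One truncates $f$ to a Lipschitz function and solves in $L^2$. Quasi-positivity and the constant supersolutions of Section 5 then remove the truncation.

For measurable $b$ with $c_0\le b\le c_1$, consider the *fast system*

$$
\begin{gathered}
\varepsilon(\partial_t-\Delta)Q+(b+a_5)Q-a_6R=\eta,\\
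\varepsilon\partial_tR=D\Delta R,\qquad D\partial_nR+a_6R=a_5Q .
\end{gathered}\tag{6}
$$

It is cooperative and obeys the comparison principle. The quantity $F=\int_\Gamma Q+\int_\Omega R$ satisfies

$$
\varepsilon F'=\int_\Gamma(\eta-bQ). \tag{7}
$$

**Lemma 5.** If $\eta,Q,R\ge0$, then $Q(\cdot,t')\ge\gamma F(t)$ whenever $\varepsilon\le t'-t\le4\varepsilon$.

*Proof.* Let $P_\ell$ be the heat kernel of $\Omega$ with boundary condition $\partial_n+\ell=0$. By comparison, the strong maximum principle and Hopf's lemma,

$$
P_\ell(\tfrac14,x,y)\ge P_{a_6}(\tfrac14,x,y)\ge\gamma\qquad\text{on }\overline\Omega\times\overline\Omega .
$$

Fix $0\le\chi\in C^2(\overline\Omega)$ with $\partial_n\chi=1$. The function $\exp(-\ell\chi-\ell t\|\Delta\chi\|_\infty)$ is a subsolution of this Robin problem. Since $\ell D=a_6$, we obtain $P_\ell(D\tau,x,y)\ge\gamma$ for $\frac14\le\tau\le4$, uniformly in $D\ge1$.

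Now use the time variable $\tau=(t'-t)/\varepsilon$, and put $B=c_1+a_5$. The first equation gives $\int Q(\tau)\ge e^{-B\tau}\int Q(0)$. Also,

$$
R(x,\tau)=\int_\Omega P_\ell(D\tau,x,\cdot)R(0)+a_5\int_0^\tau\!\!\int_\Gamma P_\ell(D(\tau-\tau'),x,\cdot)\,Q(\tau')\,d\tau' .
$$

Keeping only $\tau'\le\frac14$ gives $R\ge\gamma F(t)$ for $\frac12\le\tau\le4$. On that interval $(\partial_\tau-\varepsilon\Delta+B)Q\ge a_6\gamma F(t)$. Comparison with a spatially constant solution proves the claim for $1\le\tau\le4$. ∎

## 3. An energy inequality that does not involve the kinetics

For $s\in L^2(\Gamma)$ and $y\in L^2(\Omega)$ put $\mu=\int_\Gamma s+\int_\Omega y$. Define $\phi\in H^1(\Omega)$ by $\int_\Omega\phi=0$ and

$$
\int_\Omega\nabla\phi\cdot\nabla\zeta=\int_\Gamma s\zeta+\int_\Omega y\zeta-\frac{\mu}{|\Omega|}\int_\Omega\zeta\qquad\text{for all }\zeta\in H^1(\Omega). \tag{8}
$$

The trace and Sobolev inequalities and elliptic regularity give

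$$
\|\nabla\phi\|_2\le C(\|s\|_2+\|y\|_{6/5}),\qquad\|\phi\|_{H^2}\le C(\|s\|_{H^1}+\|y\|_2). \tag{9}
$$

The Neumann function $\int_0^\infty(P_0(t,\cdot,\cdot)-|\Omega|^{-1})\,dt$ is bounded below by a constant $-G<0$. Indeed, $P_0$ is nonnegative and converges to $|\Omega|^{-1}$ uniformly and exponentially. Thus $\phi+G\mu\ge0$ whenever $s,y\ge0$. Set

$$
H(s,y)=\|s\|_2^2+\ell\|\nabla\phi\|_2^2+\ell G\mu^2 .
$$

**Lemma 6.** On a time interval, let $s\in H^1_tL^2\cap L^2_tH^1$ and $q\in L^2_tL^2$ on $\Gamma$, and let $y\in L^2_tL^2\cap H^1_t(H^1)^*$ and $r\in L^2_tH^1$ in $\Omega$. Suppose that, weakly,

$$
\partial_ty=D\Delta r,\qquad D\partial_nr=a_5q-a_6r .
$$

Suppose also that either $(\partial_t-\Delta)s=a_6r-a_5q$, or $(\partial_t-\Delta)s\le a_6r-a_5q$ and $s,y\ge0$. Then

$$
H'+\|\nabla s\|_2^2+2a_5\int_\Gamma qs+2a_6\int_\Omega yr\le CH+a_6\|y\|_2^2+\frac{2a_6\mu}{|\Omega|}\int_\Omega r. \tag{10}
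$$

*Proof.* By (8), $\phi\in H^1_tH^1$. Test the surface relation with $s+\ell(\phi+G\mu)$, which is nonnegative in the inequality case. Test the bulk equation with $\ell(\phi+G\mu)$, and add. By (8) the time derivatives sum to $H'/2$, so

$$
\tfrac12H'+\|\nabla s\|_2^2+\ell\int_\Gamma\nabla s\cdot\nabla_\Gamma\phi+a_6\int_\Omega\nabla r\cdot\nabla\phi\le\int_\Gamma(a_6r-a_5q)s .
$$

Apply (8) with $\zeta=r$. The two terms $a_6\int_\Gamma rs$ cancel.

It remains to estimate the tangential term. For every $\rho>0$ we have $\|\nabla_\Gamma\phi\|_{L^2(\Gamma)}\le\rho\|\phi\|_{H^2}+C_\rho\|\nabla\phi\|_2$. With $\rho$ small, (9) and $\ell\le a_6$ give

$$
\ell\Big|\int_\Gamma\nabla s\cdot\nabla_\Gamma\phi\Big|\le\tfrac12\|\nabla s\|_2^2+\tfrac{a_6}2\|y\|_2^2+CH .
$$

This proves (10). ∎

## 4. The uniform mixing theorem

**Theorem 7.** Let $b,V$ be bounded measurable functions of $(x,t)$ with $c_0\le b\le c_1$ and $V\ge0$. Let $Z=(p,q,r)$ have $L^2$ initial data and solve

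$$
\begin{gathered}
(\partial_t-\Delta)p=bq-Vp,\qquad\varepsilon(\partial_t-\Delta)q=Vp-bq-a_5q+a_6r,\\
\varepsilon\partial_tr=D\Delta r,\qquad D\partial_nr=a_5q-a_6r .
\end{gathered}\tag{11}
$$

Then

$$
\|Z(t)\|\le|m(Z)|+2e^{-\lambda t}\|Z(0)\|,
$$

where $\lambda>0$ depends only on $\Omega,a_5,a_6,c_0,c_1$. In particular, it does not depend on $V$, $\varepsilon$ or $D$.

Think of $Z$ as positive and negative molecules that annihilate when they meet. If few pass through the cytosol, membrane diffusion mixes them. If many do, they are redeposited everywhere and meet the opposite sign, unless that sign is concentrated on a tiny set. Steps 2–4 show that such concentration cannot persist without annihilation.

*Proof.* **Step 1: the annihilation inequality.** Let $(Q^\pm,R^\pm)\ge0$ solve (6) with sources $Vp_\pm$ and initial data $(q(0)_\pm,r(0)_\pm)$. Let $F^\pm$ be the corresponding integrals. By linearity, $q=Q^+-Q^-$ and $r=R^+-R^-$. Put

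$$
Q=Q^++Q^-,\quad R=R^++R^-,\quad F=F^++F^-,\quad\mu=\|p\|_1+\varepsilon F .
$$

Then $\|Z(t)\|\le\mu(t)$, with equality at $t=0$. Kato's inequality and (7) give

$$
-\mu'\ge c_0\int_\Gamma\big[(1-\operatorname{sgn}p)Q^++(1+\operatorname{sgn}p)Q^-\big]\ge0. \tag{12}
$$

So the evolution is nonexpansive.

Now assume $m(Z)=0$ and $\|Z(0)\|=1$, and put $\delta=1-\mu(8)$. We shall bound $\delta$ from below, so we may assume $\delta\le\frac12$. On $[0,8]$ we have $\varepsilon F\le1$ and, because the mass is zero,

$$
\int_\Gamma p_++\varepsilon F^+=\int_\Gamma p_-+\varepsilon F^-=\frac\mu2\ge\frac14. \tag{13}
$$

**Step 2: concentration requires flux.** Put $s=|p|+\varepsilon Q$ and $y=\varepsilon R$. By Kato's inequality,

$$
(\partial_t-\Delta)s\le a_6R-a_5Q .
$$

Both $V$ and $b$ have dropped out. Apply Lemma 6 to $(s,y,Q,R)$. Since $\int Qs\ge0$, $\int yR\ge\|y\|_2^2$ and $\mu\le1$, the function $E=1+H(s,y)$ satisfies

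$$
E'+\|\nabla s\|_2^2+a_6\|y\|_2^2\le CE+CF .
$$

We have $\|s\|_1,\|y\|_1\le1$ and $\|y\|_{6/5}^2\le\|y\|_1^{4/3}\|y\|_2^{2/3}$. So Nash's inequality and (9) give $E\le C(1+\|\nabla s\|_2+\|y\|_2)$. Therefore

$$
E'\le-\gamma E^2+CE+CF. \tag{14}
$$

In particular $E'\le C/\varepsilon$. As $E\ge1$, it follows that

$$
\|p(t')\|_2^2\le E(t')\le CE(t)\qquad\text{for }t\le t'\le t+4\varepsilon. \tag{15}
$$

**Step 3: flux causes annihilation.** We claim that for $0<t<4$,

$$
\mu(t)-\mu(t+4\varepsilon)\ge\gamma\varepsilon\,\frac{F(t)}{E(t)}. \tag{16}
$$

By symmetry assume $F^+(t)\ge F(t)/2$. Lemma 5 gives $Q^+\ge\gamma F(t)$ on $[t+\varepsilon,t+4\varepsilon]$. There are two cases.

- Suppose $\int p_-\ge\frac18$ throughout $[t+\varepsilon,t+2\varepsilon]$. Cauchy–Schwarz and (15) give $|\{p<0\}|\ge\gamma/E(t)$ on that interval. Integrating (12) over it yields (16).
- Otherwise, (13) gives a time $t'\in[t+\varepsilon,t+2\varepsilon]$ with $F^-(t')\ge1/(8\varepsilon)\ge F(t)/8$. By Lemma 5, both $Q^+$ and $Q^-$ are at least $\gamma F(t)$ on $[t+3\varepsilon,t+4\varepsilon]$. There the integrand in (12) is at least $2\gamma F(t)$, whatever the sign of $p$. Since $E\ge1$, (16) follows.

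The integral of the left side of (16) over $(0,4)$ equals $\int_0^{4\varepsilon}(\mu(t)-\mu(t+4))\,dt$, which is at most $4\varepsilon\delta$. Hence

$$
\int_0^4\frac FE\,dt\le C\delta. \tag{17}
$$

**Step 4: concentration disappears.** By (14),

$$
(1/E)'\ge\gamma-C(1+F/E)(1/E).
$$

Together with (17), this gives

$$
\frac1{E(t)}\ge\gamma t\exp\Big(-C\int_0^4(1+F/E)\Big)\ge\frac1C\qquad\text{for }1\le t\le4 .
$$

Inserting this bound into (17), we obtain $\int_1^4F\le C\delta$.

**Step 5: comparison with the heat flow.** Choose $t_1\in[1,2]$ and $t_2\in[3,4]$ with $F(t_i)\le C\delta$. By (7),

$$
\int_{t_1}^{t_2}\!\!\int_\Gamma(b|q|+V|p|)\le\varepsilon F(t_2)+2c_1\int_{t_1}^{t_2}F\le C\delta .
$$

Because the mass is zero, $|\int p(t_1)|\le\varepsilon F(t_1)\le C\delta$. Duhamel's formula for $p$ and (5) now give

$$
1-\delta\le\mu(t_2)=\|p(t_2)\|_1+\varepsilon F(t_2)\le1-\theta+C\delta .
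$$

Thus in all cases $\delta\ge\delta_0:=\min\{\frac12,\theta/(1+C)\}$, and $\|Z(8)\|\le1-\delta_0$. Iteration proves the theorem for zero mass, with $\lambda=-\frac18\log(1-\delta_0)$.

If $m(Z)>0$, split off from $Z(0)$ the multiple of $Z(0)_+$ that has mass $m(Z)$. Its evolution has norm at most $m(Z)$. The remainder has zero mass and norm at most $\|Z(0)\|$. The case $m(Z)<0$ is symmetric. ∎

## 5. Proof of Theorem 1

Write $b=c+\kappa\sigma/(a_3+\sigma)\in[c_0,c_1]$.

**(a)** For $\sigma>0$, condition (S) gives

$$
\frac{1+\sigma}\sigma\,b\ge c_0+\kappa+\frac{c_0}\sigma-\frac{\kappa(a_3-1)}{a_3+\sigma}\ge c_0+\kappa .
$$

Hence $f(U,\Lambda_0)\ge0$ for all $U\ge0$. The pair $(v-\Lambda_0,\ w-a_5\Lambda_0/a_6)$ therefore solves (6) with $\eta=-f(U,\Lambda_0)\le0$. Nonnegative multiples of $(1,a_5/a_6)$ are supersolutions, so $\mathcal B$ is invariant.

Let $\Omega\subset\{|x|<L\}$ and $\chi=(L^2-|x|^2)/(6D)+L/(3a_6)$. Then $-D\Delta\chi=1$ and $D\partial_n\chi+a_6\chi\ge0$. The pair

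$$
e^{-\gamma t/\varepsilon}\,(1,\ a_5/a_6+\rho\chi)
$$

is a supersolution provided $\gamma+a_6\rho\chi\le c_0$ and $\gamma(a_5/a_6+\rho\chi)\le\rho$. Both hold if we first take $\rho$ small and then $\gamma$ small. Comparison with a multiple of this pair gives the entrance time.

**(b)** We have $a_3(1+\sigma)^2/(a_3+\sigma)^2\le A$. So for $0\le v\le\Lambda$,

$$
\varepsilon\,\partial_Uf=\frac{\kappa a_3v}{(a_3+\sigma)^2}-\frac{a_4}{(1+\sigma)^2}\le0 .
$$

For $(p,q,r)=X-\tilde X$, the difference of the reaction terms is thus

$$
bq-Vp+(c-\tilde c)\tilde v
$$

with a bounded $V\ge0$. Hence $X-\tilde X$ solves (11) with the forcing $(c-\tilde c)\tilde v\cdot(1,-1/\varepsilon,0)$ added to its time derivative. This forcing has zero mass and norm at most $2\Lambda\|c-\tilde c\|_1$. Theorem 7 and Duhamel's formula give (2).

**(c)** Start from $(m/|\Gamma|,0,0)$ at time $-n$. These solutions lie in $\mathcal B$. They are uniformly bounded, because $f$ is bounded on $\mathcal B$. By (2) they are Cauchy at each time as $n\to\infty$, and by (2) again the limit is an entire solution.

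By (a), every bounded entire solution lies in $\mathcal B$. Applying (2) from initial times tending to $-\infty$ gives uniqueness. Uniqueness implies the claims on stationarity and periodicity. Attraction is (2) applied from time $t_0$. ∎

## 6. Proof of Theorem 2

For each $\sigma>0$ there is a constant steady state $(\varepsilon\sigma,\bar v,a_5\bar v/a_6)$, with $\bar v$ determined by $f=0$. Let $\nu=\partial_\sigma f$ and $b=\partial_vf$ at this state. As $\sigma\to\infty$,

$$
\sigma^2\nu\to a_4\Big(\frac{\kappa a_3}{c_0+\kappa}-1\Big)>0 .
$$

Fix $\sigma$, independently of $\varepsilon$, with $\nu>0$.

We seek a solution $e^{\omega t/\varepsilon}(\varepsilon p,q,r)$ of the linearized system. Put $M_\omega=\omega-\varepsilon\Delta_\Gamma$. Let $N_\omega$ map $r|_\Gamma$ to $D\partial_nr$, where $D\Delta r=\omega r$ in $\Omega$. For $\omega\ge0$ it is self-adjoint, $N_\omega\ge N_0\ge0$, and $\ker N_0$ consists of the constants. The equations are

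$$
(M_\omega-J)\binom pq=a_6r\binom01,\qquad(N_\omega+a_6)r=a_5q,\qquad J=\begin{pmatrix}\nu&b\\-\nu&-b-a_5\end{pmatrix}.
$$

The characteristic polynomial $\pi$ of $J$ has $\pi(0)=-a_5\nu<0$ and $\pi(\nu)=b\nu>0$. Its roots therefore satisfy $-\beta<0<\alpha<\nu$. The lower right entry of $(x-J)^{-1}$ is

$$
\frac{x-\nu}{\pi(x)}=-\frac{\rho_0}{x-\alpha}+\frac{\rho_1}{x+\beta},\qquad\rho_0,\rho_1>0 .
$$

Setting $x=0$ gives $\rho_0/\alpha+\rho_1/\beta=1/a_5$.

Write $(0,1)^T=e_0+e_1$ with eigenvectors for $\alpha$ and $-\beta$. Their second components are $-\rho_0$ and $\rho_1$. With $(p,q)^T=a_6(y_0e_0+y_1e_1)$ and $k=a_5a_6\rho_0/\alpha$, the system becomes

$$
(M_\omega-\alpha)y_0=r,\qquad y_1=(M_\omega+\beta)^{-1}r,\qquad B_\omega r=-\alpha ky_0,
$$

where

$$
B_\omega=N_\omega+a_6-a_5a_6\rho_1(M_\omega+\beta)^{-1}\ge N_0+k .
$$

It suffices to find $\omega>0$ for which

$$
L_\omega=M_\omega-\alpha+\alpha kB_\omega^{-1}
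$$

has a nontrivial kernel. This operator is self-adjoint with compact resolvent. The forms of $B_\omega$ are coercive on $H^{1/2}(\Gamma)$ and norm-continuous in $\omega\ge0$. Hence the lowest eigenvalue of $L_\omega$ is continuous in $\omega$.

That eigenvalue is positive for $\omega>\alpha$. For a fixed nonconstant $\varphi\in H^1(\Gamma)$ and small $\varepsilon$,

$$
\langle L_0\varphi,\varphi\rangle\le\varepsilon\|\nabla\varphi\|_2^2-\alpha\langle N_0(N_0+k)^{-1}\varphi,\varphi\rangle<0 .
$$

So the lowest eigenvalue vanishes at some $\omega>0$. ∎

## 7. Proof of Theorem 3

Write $f=(c_\varepsilon+\kappa_\varepsilon)v_\varepsilon-a_4\xi_\varepsilon$, where

$$
1-\xi_\varepsilon=\frac1{1+\sigma}\Big(1-\frac{\kappa_\varepsilon v_\varepsilon}{a_4}\cdot\frac{a_3(1+\sigma)}{a_3+\sigma}\Big).
$$

Since $a_3(1+\sigma)/(a_3+\sigma)\le A$, in $\mathcal B$ we have

$$
f=\hat cv_\varepsilon-a_4\xi_\varepsilon+O(\varepsilon),\qquad0\le1-\xi_\varepsilon\le\frac\varepsilon{\varepsilon+U_\varepsilon}. \tag{18}
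$$

In (3), the function $\xi$ determines $v$ and the harmonic function $w$ at each time through

$$
D\partial_nw+a_6gw=a_4(1-g)\xi,\qquad v=\frac{a_4\xi+a_6w}{\hat c+a_5}. \tag{19}
$$

By the maximum principle, $0\le a_6w\le a_4a_5/c_0$ and $0\le v\le a_4/c_0$.

**(a)** Existence and uniqueness follow [2]; we include the arguments.

Take solutions of (1) with data $(u_0,0,0)$. Since $f$ is bounded, $U_\varepsilon-e^{t\Delta}u_0$ is precompact in $C(\Gamma\times[0,T])$. The functions $v_\varepsilon,w_\varepsilon,\xi_\varepsilon$ are bounded. Testing the bulk equation with $w_\varepsilon$ bounds it in $L^2(0,T;H^1)$. By (18), weak limits solve the equations in (3), and $(1-\xi_\varepsilon)U_\varepsilon\le\varepsilon$ gives $\xi u=u$.

For uniqueness, let $(p,q,r)$ be the difference of two solutions and put $\eta=a_4(\xi-\tilde\xi)$, so that $\eta p\ge0$. The function $(\partial_t-\Delta)p=\hat cq-\eta$ vanishes a.e. on $\{p=0\}$. On that set we may therefore replace $\operatorname{sgn}p$ by $\operatorname{sgn}\eta$ in Kato's inequality. This gives

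$$
\frac d{dt}\|p\|_1\le\int_\Gamma(\hat c|q|-|\eta|).
$$

We have $(\hat c+a_5)|q|\le|\eta|+a_6|r|$. Splitting $q$ into $q_\pm$ in the Robin problem for $r$ gives $a_6\int_\Gamma|r|\le a_5\int_\Gamma|q|$. So the right side is nonpositive, and $u$ is unique.

Finally, pass to the limit in (2), using $\kappa=0$ and $c=\hat c$, and let $\Lambda\downarrow a_4/c_0$.

**(b)** *Bounded time intervals.* Put

$$
(p,q,r)=X_\varepsilon-(u,v,w),\qquad s=p+\varepsilon v_\varepsilon,\qquad y=\varepsilon w_\varepsilon .
$$

These satisfy the equality case of Lemma 6. Here $q$ and $r$ are uniformly bounded, while $y$, $s-p$ and $\mu$ are $O(\varepsilon)$. Thus

$$
H'+2a_5\int_\Gamma qp\le CH+C\varepsilon. \tag{20}
$$

Next, $(\partial_t-\Delta)p=\hat cq-a_4(\xi_\varepsilon-\xi)+O(\varepsilon)$, and by (18)

$$
(\xi_\varepsilon-\xi)p=(\xi_\varepsilon-\xi)U_\varepsilon+(1-\xi_\varepsilon)u\ge-\varepsilon .
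$$

Test the equation for $p$ with $p/\hat c$. Since $1/\hat c$ is Lipschitz, Young's inequality gives

$$
\frac d{dt}\int_\Gamma\frac{p^2}{\hat c}\le2\int_\Gamma qp+C\|p\|_2^2+C\varepsilon. \tag{21}
$$

Add $a_5$ times (21) to (20). The terms $\int qp$ cancel, so $\mathcal E=H+a_5\int p^2/\hat c$ satisfies $\mathcal E'\le C\mathcal E+C\varepsilon$. Also $\mathcal E(0)\le C\varepsilon^2$. Hence

$$
\sup_{0\le t\le T}\|p(t)\|_2\le C_T\sqrt\varepsilon, \tag{22}
$$

with $C_T$ independent of the initial data, the starting time and $D$.

*All times.* Fix $T$ with $2e^{-\lambda T}\le\frac12$, and put $e_n=\|U_\varepsilon(nT)-u(nT)\|_1$. Restart (3) at time $nT$ from $U_\varepsilon(nT)$, whose mass differs from that of $u$ by $O(\varepsilon)$. Compare the restarted solution with $U_\varepsilon$ by (22), and with $u$ by part (a). This gives

$$
e_{n+1}\le\tfrac12e_n+C\sqrt\varepsilon .
$$

So $e_n\le2C\sqrt\varepsilon$. The same comparison at intermediate times proves (4).

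If $\hat c$ is only uniformly continuous, choose a Lipschitz function $\hat c^\rho$ with $\hat c\le\hat c^\rho\le\hat c+\rho$, and add $\hat c^\rho-\hat c$ to both $c_\varepsilon$ and $\hat c$. By (2) and part (a), both solutions change by at most $C\rho$ for all times. The total error is at most $C\rho+C_\rho\sqrt\varepsilon$, and $\rho$ is arbitrary.

**(c)** Choose a smooth $u\ge0$, $u\not\equiv0$, that vanishes on a nonempty open set $O$ and has $\Delta u<a_4$. Let $w$ be harmonic with $D\partial_nw=\Delta u$. Add a constant to $w$ so that both $w$ and $v=(\Delta u+a_6w)/a_5$ are positive. Put $\hat c=(a_4-\Delta u)/v$. Then $(u,v,w)$ is a steady state of (3) with $\xi=1$.

By Theorem 1, the solution of (1) starting at $(u,0,0)$ converges to a steady state $X_\varepsilon$. Put

$$
(p,q,r)=X_\varepsilon-(u,v,w),\qquad d=\frac{\varepsilon}{\varepsilon+U_\varepsilon},\qquad e=\|p\|_1+\varepsilon .
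$$

The function $r$ is harmonic, and in the scaling of [1],

$$
-\Delta p=\hat cq+a_4d+O(\varepsilon),\qquad\Delta(p+\varepsilon v_\varepsilon)=a_5q-a_6r=D\partial_nr .
$$

Choose a smooth mean-zero function $\psi$ that equals $1$ outside a closed disc $\Sigma\subset\{u>0\}$. Let $\zeta$ be harmonic with $D\partial_n\zeta=\psi$. Green's identity gives

$$
a_5\int_\Gamma q\psi=\int_\Gamma(p+\varepsilon v_\varepsilon)\,\Delta_\Gamma(\psi+a_6\zeta)=O(e).
$$

Testing the equation for $p$ with $\psi/\hat c$ then gives $\int d\psi/\hat c=O(e)$.

On $\Sigma$ we have $d\le C(\varepsilon+|p|)$, because $u$ is bounded below there. Hence $\int_Od\le Ce$. Since $U_\varepsilon=p$ on $O$, Cauchy–Schwarz yields

$$
\varepsilon|O|^2\le\int_Od\cdot\int_O(\varepsilon+U_\varepsilon)\le Ce^2 .
$$

Thus $\|p\|_1\ge\sqrt\varepsilon/C$ for small $\varepsilon$. ∎

## 8. Proof of Theorem 4

By (19), when $\xi\equiv1$ the equations in (3) reduce to $(\partial_t-\Delta)u=h$. Since $h$ is bounded with mean zero, $z$ is bounded in $C^1(\Gamma)$ and uniformly Hölder in time.

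**(a)** For large $t$ the function $z+m/|\Gamma|$ is positive, so it solves (3) with $\xi=1$. Start (3) from $U_\varepsilon(t_1)$, at a large time $t_1$ after entrance into $\mathcal B$. This datum has mass $m+O(\varepsilon)$. Theorem 3(a) and (b) give

$$
\limsup_{t\to\infty}\big\|U_\varepsilon(t)-z(t)-m/|\Gamma|\big\|_1\to0\qquad\text{as }\varepsilon\to0,
$$

uniformly over solutions of mass $m$. The inequality $\|\varphi\|_\infty\le C\|\varphi\|_1^{1/3}\|\varphi\|_{C^1}^{2/3}$ upgrades this to $L^\infty$. The claim now follows from the definition of $m_*$.

**(b)** Put $I_\varepsilon(t)=\int_\Gamma\varepsilon/(\varepsilon+U_\varepsilon(t))$. We claim that there is $\delta>0$ such that $\limsup_{t\to\infty}I_\varepsilon(t)>2\delta$ for all small $\varepsilon$ and all solutions of mass $m$.

Suppose not. Then there are $\varepsilon_k\to0$, solutions of mass $m$, and times $T_k$ after which these solutions lie in $\mathcal B$ and satisfy $I_{\varepsilon_k}\le1/k$. Choose $t_k\ge T_k+k$ with $|\Gamma|\min z(\cdot,t_k)\to-m_*$, and shift time by $t_k$.

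Along a subsequence, the shifts of $\hat c$, $U_{\varepsilon_k}$ and $z$ converge locally uniformly on $\Gamma\times\mathbb R$ to limits $c^\sharp,u^\sharp,z^\sharp$. As in Section 7(a), $u^\sharp$ solves (3) with signal $c^\sharp$, and (18) forces $\xi\equiv1$.

The Robin problem depends continuously on its coefficients, so $u^\sharp$ and $z^\sharp$ solve the same inhomogeneous heat equation. Their difference is a bounded entire solution of the heat equation on $\Gamma$. It therefore equals its mean $m/|\Gamma|$. This gives

$$
\min u^\sharp(\cdot,0)=(m-m_*)/|\Gamma|<0,
$$

a contradiction. The claim follows.

Now $I_\varepsilon\le|\{U_\varepsilon\le K\varepsilon\}|+|\Gamma|/K$, which gives the first inequality for large $K$. The second follows from $\int U_\varepsilon=m-O(\varepsilon)$ and the uniform upper bound on $U_\varepsilon$ at large times. For static signals, $I_\varepsilon(t)$ converges as $t\to\infty$ by Theorem 1, so both inequalities hold at all large times.

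**(c)** The compactness argument of Section 7(a), applied to the steady states of Theorem 1, gives existence. Theorem 3(a) gives uniqueness.

For $m\ge m_*$, the function $z_\infty+m/|\Gamma|$ is a nonnegative steady state with $\xi=1$, so it equals $u_m$. Conversely, if $\{u_m=0\}$ is a null set, then $\xi=1$ a.e. Hence $u_m=z_\infty+m/|\Gamma|$, which forces $m\ge m_*$.

Finally, $m_*=0$ exactly when $h=0$, that is, when $w_*$ is constant. By the Robin condition, this happens exactly when $g$, and hence $\hat c$, is constant. ∎

## 9. Scope

The proof of (2) uses only $\partial_Uf\le0$ and $c_0\le\partial_vf\le c_1$ on an invariant region. The same rate $\lambda$ therefore holds for any Lipschitz kinetics with these properties. The proof does use that $U$ and $v$ have equal membrane diffusivities, as in [1].

For $a_3=1$, condition (S) always holds. For $a_3<1$, I do not claim that it is necessary. Theorem 2 shows that (S) is sharp as a condition covering all masses; it does not describe the nonlinear dynamics above the threshold.
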